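\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\var}{\textup{Var}}
\newcommand{\stk}{\textup{Stk}}
\newcommand{\Span}{\textup{Span}}
\newcommand{\smcomp}{\textup{SmComp}}
\newcommand{\perf}{\textup{Perf}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\sym}{\textup{Sym}}
\newcommand{\spec}{\textup{Spec}\,}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
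\newcommand{\Sph}{\mathbb{S}}

\title[A linearisation principle for the K-theory of varieties]{A linearisation principle for the K-theory spectrum of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The K-theory of complex varieties contains the stable homotopy groups of spheres, and most of these are invisible to the weight complex. We show that the invisible classes are torsion for the action of the Lefschetz class $\LL$. Over any field, a stable homotopy class of positive degree is annihilated in $K_*(\var)$ by the class of some general linear group if and only if it vanishes in $K_*(\Z)$. Moreover $K_*(\Z)$ embeds in $K_*(\var)$. We also prove that at a prime $p$, inverting the single class $\LL^{p^2}-\LL$ kills all telescopic localisations of $K(\var)$ of height at least two. As applications, these localisations split as products, and cohomology theories of positive height cannot be separated into finite pieces of pure weight.
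\end{abstract}

\maketitle

\section{Introduction}
A basic difference between varieties and motives is that morphisms of motives can be added. This difference is visible in K-theory. Let $K(\var)$ be the K-theory spectrum of varieties over a field $k$, as defined in \cite{Zak} and \cite{Cam}. Its $\pi_0$ is the Grothendieck ring of varieties. In characteristic zero, Kuijper's descent principle \cite{Kui} extends functors on smooth and compact varieties to compactly supported invariants of all varieties, and such invariants induce maps out of $K(\var)$. The main example is the weight complex of Gillet and Soul\'e \cite{GS}, which gives a map
\begin{equation}\label{eq:weight}
K(\var)\to K(\mathbf{M})
\end{equation}
to the K-theory of Chow motives. The target is a $K(\Z)$-module, so by a theorem of Mitchell \cite{Mit} it has chromatic height at most one. The source has no such linear structure. Over $\CC$ it has infinite height, and it contains all stable homotopy groups of spheres $\pi^s_m$.

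The descent principle applies equally well to functors with values in spectra, and \cite[Section 8.4]{Kui} raises the problem of computing the universal motivic measure that arises in this way. One would like to know how much such non-linear measures can see beyond (\ref{eq:weight}). In degree zero, the comparison of varieties with motives goes back to Grothendieck's letter to Serre of 16 August 1964 \cite{CS}.

We answer this question for the stable homotopy groups of spheres, and for all of $K(\var)$ at heights two and above, after the localisation that is needed to measure stacks. Let $\LL=[\A^1]$, and put
$$K(\stk):=K(\var)[\LL^{-1},(\LL^i-1)^{-1}\mid i\geq 1].$$
Equivalently, we invert the classes $[\GL_r]=\LL^{\binom r2}\prod_{i=1}^r(\LL^i-1)$. The notation reflects that $K_0(\stk)$ is the Grothendieck ring of algebraic stacks with affine stabilisers \cite{Eke}. Although no additivity is imposed on morphisms, this localisation forces the relations of $K(\Z)$ to hold.

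\subsection{Main result}
We regard elements of $\pi_m^s$ as elements of $K_m(\var)$ and of $K_m(\Z)$ via the unit maps.

\begin{thm}\label{thm:stems}
Let $k$ be any field and let $m\geq 1$. For $\xi\in\pi_m^s$, the following are equivalent:
\begin{itemize}
\item[(A)] $\xi=0$ in $K_m(\Z)$,
\item[(B)] $\xi=0$ in $K_m(\stk)$, that is, $[\GL_r]\,\xi=0$ in $K_m(\var)$ for some $r$,
\item[(C)] $\LL^a\xi=\LL^b\xi$ in $K_m(\var)$ for some $0\leq a<b$.
\end{itemize}
Moreover, there is an injective map of $\Z[\LL]$-modules $K_m(\Z)[\LL]\to K_m(\var)$.
\end{thm}

Thus at odd primes the whole cokernel of $J$ vanishes in $K_*(\stk)$, and the image of $J$ survives. The second theorem concerns the entire spectrum. For a prime $p$, let $T(n)$ be the telescope of a $v_n$-self map of a finite $p$-local spectrum of type $n$.

\begin{thm}\label{thm:height}
Let $k$ be any field and $p$ any prime. For every $n\geq 2$,
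$$T(n)\otimes K(\var)[(\LL^{p^2}-\LL)^{-1}]=0.$$
If $p=2$, it suffices to invert $\LL^2-\LL$. The spectrum $K(\stk)$ has height exactly one: it is $T(n)$-acyclic for $n\geq 2$, and it is not $T(1)$-acyclic.
\end{thm}

The vanishing passes to all $K(\var)$-modules, and in particular to the target of every multiplicative derived motivic measure. Over $\CC$, neither $\LL$ nor $\LL^{p^2-1}-1$ can be omitted from the localisation (Corollary \ref{cor:split}).

\begin{rmk}
Earlier work on the higher K-groups of varieties has mostly aimed at showing that classes are non-zero. Campbell, Wolfson and Zakharevich do this with derived zeta functions \cite{CWZ}. Braunling, Groechenig and Nanavaty construct a realisation in Voevodsky's motives and find classes of infinite order \cite{BGN}. The last assertion of Theorem \ref{thm:stems} is proved in the same spirit, by letting an arithmetic group act on a variety. To our knowledge, the vanishing statements in both theorems are new.

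The closest precedent for their proofs is in degree zero. Ganz observed that an isomorphism of permutation lattices gives an isomorphism of twisted tori, and hence a relation in $K_0(\var)$ with a polynomial in $\LL$ as its coefficient. We know this argument from Becerra and Lupercio \cite[Section 2]{BL}, who use it to construct torsion classes. It rests on a formula for the class of a torus that goes back to R\"okaeus \cite{Rok}. We replace isomorphisms of lattices by homotopies in $K(\Z)$, of which there are many more.
\end{rmk}

We do not determine whether (\ref{eq:weight}) becomes injective on all homotopy classes after localisation. For odd $p$ we also do not know the optimal polynomial in Theorem \ref{thm:height}.

\subsection{Outline of the argument}
A class $\xi\in\pi^s_m$ comes from the plus construction of a symmetric group $\Sigma_N$. The permutation action of $\Sigma_N$ on $\Gm^N$ extends to $\GL_N(\Z)$. So if $\xi$ vanishes in $K_m(\Z)$, then for large $N$ this action determines the zero class in $K_m(\var)$. We compute the same class in a second way, by cutting $\Gm^N$ out of $\A^N$. Linear actions become trivial in $K(\stk)$, and the outcome is
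$$0=-\LL^{N-1}\xi+\LL^{N-2}\xi_2+\dots+\xi_N,$$
where the $\xi_j$ are stable homotopy classes that again vanish in $K_m(\Z)$. Since $\pi_m^s$ is finite, Nakayama's lemma shows that all such classes are zero. The converse follows from the weight complex.

For Theorem \ref{thm:height}, the chromatic Nullstellensatz \cite{BSY} reduces the problem to measures with values in a Lubin--Tate theory. At height at least two, such a theory distinguishes two $(\Z/p)^2$-sets that have the same class in $K(\Z)$. Comparing the associated tori gives an equation for the image of $\LL$, which we solve with a power operation.

The paper is organised as follows. In Section \ref{sec:classes} we attach K-theory classes to group actions. In Section \ref{sec:tori} we compute the class of a torus with a permutation action. In Section \ref{sec:weights} we extract from the weight complex the invariant that proves non-vanishing. The two theorems are proven in Section \ref{sec:main}, and Section \ref{sec:app} contains applications.

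\subsection{Conventions}
A variety is a reduced separated scheme of finite type over $k$. Finite sets are regarded as disjoint unions of copies of $\spec k$, and $\underline N=\{1,\dots,N\}$. Groups that act on varieties are discrete. The Burnside ring of a finite group $G$ is denoted $A(G)$. For a spectrum $E$ and a space $B$ we write $E^0(B)=[B,\Omega^\infty E]$, and $\widetilde E^0(B)$ for the reduced group. For the sphere spectrum $\Sph$ we write $\pi^0$ instead of $\Sph^0$.

\section{Classes associated to group actions}\label{sec:classes}
Let $\iota$ be the canonical map from the groupoid of varieties to $\Omega^\infty K(\var)$. We use the following properties of the construction in \cite{Cam}; see also \cite{Zak2} for the multiplicative structure.
\begin{itemize}
\item[(K1)] The spectrum $K(\var)$ is an $E_\infty$-ring. The map $\iota$ is an $E_\infty$-map from disjoint union to addition, and from product to multiplication.
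\item[(K2)] We have $\Omega^\infty K(\var)=\Omega|S_\bullet|$, where $S_r$ is the groupoid of flags of closed subvarieties $\emptyset=X_0\subseteq\dots\subseteq X_r$. The map $\iota$ comes from $S_1$, and multiplication by $[Y]$ is induced by the functor $-\times Y$.
\end{itemize}
A variety $X$ with an action of a group $G$ defines, via $\iota$, a class
$$[X]\in K(\var)^0(BG).$$
This class is compatible with restriction along group homomorphisms, and its value at the base point is the usual class in $K_0(\var)$. By (K1) we have $[X\times Y]=[X][Y]$. The $2$-simplices in (K2) show that $[X]=[Y]+[X\setminus Y]$ for an invariant closed subvariety $Y$. For $G$ finite, the class of a finite $G$-set is its image under the ring homomorphisms $A(G)\to\pi^0(BG)\to K(\var)^0(BG)$.

Similarly, a $G$-lattice $M$ has a class $[M]\in K(\Z)^0(BG)$, which is additive in short exact sequences of $G$-lattices. The unit map sends the class of a finite $G$-set $S$ to $[\Z[S]]$.

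\begin{defn}
A \emph{test space} is a connected finite pointed CW-complex that is a reduced suspension. For a test space $Z$, we put
$$C(Z)=\ker\big(\widetilde\pi^0(Z)\to\widetilde{K}(\Z)^0(Z)\big).$$
\end{defn}
The group $\widetilde\pi^0(Z)$ is finite, since $Z$ is finite and connected and $\pi_i^s$ is finite for $i>0$. For any ring spectrum $E$, the ideal $\widetilde E^0(Z)$ has square zero, since $Z$ is a suspension.

Let $G$ be $\Sigma_N$ or $\GL_N(\Z)$ with $N\geq5$, and let $BG^+$ be the plus construction with respect to the commutator subgroup. The map $BG\to BG^+$ is acyclic, so it induces an isomorphism in every cohomology theory. A pointed map $x:Z\to BG^+$ therefore gives a ring homomorphism $x^*:E^0(BG)\to E^0(Z)$. We write
$$x^*a=a_0+\partial_xa,\qquad a_0\in\pi_0E,\quad\partial_xa\in\widetilde E^0(Z).$$
The operator $\partial_x$ is additive, natural in $E$, zero on classes pulled back from a point, and it satisfies
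\begin{equation}\label{eq:leibniz}
\partial_x(ab)=a_0\,\partial_xb+b_0\,\partial_xa
\end{equation}
when $E$ is commutative.

\begin{lem}\label{lem:represent}
Every $\xi\in\widetilde\pi^0(Z)$ equals $\partial_x[\underline N]$ for some $N$ and some $x:Z\to B\Sigma_N^+$. If $\xi\in C(Z)$, then $N$ and $x$ can be chosen such that the composite
$$Z\to B\Sigma_N^+\to B\GL_N(\Z)^+$$
is null-homotopic. In that case $\partial_x$ vanishes, for any $E$, on all classes that are restricted from $B\GL_N(\Z)$.
\end{lem}
\begin{proof}
By the Barratt--Priddy--Quillen theorem, the classes $[\underline N]-N$ identify the homotopy colimit of the $B\Sigma_N^+$ with the zero component of $\Omega^\infty\Sph$. The classes $[\Z^N]-N$ likewise identify the homotopy colimit of the $B\GL_N(\Z)^+$ with the zero component of $\Omega^\infty K(\Z)$; see \cite[Chapter IV]{Wei}. Since $Z$ is finite, maps and null-homotopies from $Z$ are defined at a finite stage.
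\end{proof}

Test spaces also detect chromatic height.

\begin{lem}\label{lem:detect}
Fix $p$ and $n\geq1$. There are test spaces $Z_j$ and non-zero classes $\zeta_j\in\widetilde\pi^0(Z_j)$, for $j\gg0$, such that a ring spectrum $E$ is $T(n)$-acyclic if and only if some $\zeta_j$ vanishes in $E^0(Z_j)$.
\end{lem}
\begin{proof}
Write $T(n)=v^{-1}V$, where $V$ is finite and $v:\Sigma^dV\to V$ is not nilpotent, with $d>0$ \cite{HS}. Let $\zeta_j:\Sigma^{jd}V\otimes DV\to\Sph$ be adjoint to $v^j$. For $j\gg0$ its source is the suspension spectrum of a test space. The class $\zeta_j$ vanishes in $E$-cohomology exactly when $\Sigma^{jd}V\to V\to E\otimes V$ is null, and this implies that $E\otimes v^j$ is null. Conversely, if $E\otimes v^{-1}V=0$, then by compactness of $V$ this composite is null for large $j$.
\end{proof}

\section{Tori with a permutation action}\label{sec:tori}
In this section $G$ is a finite group. We adapt the computation of the class of a twisted torus in \cite{Rok} and \cite[Lemma 2.2]{BL} to classes over $BG$. Hilbert's Theorem 90 is not available in this setting, and Lemma \ref{lem:linear} takes its place.

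\begin{defn}
For a finite $G$-set $S$, let $I_{r,d}$ be the $G$-set of chains of subsets $S=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_r$ with $|J_r|=d$. We put
$$Q_S(z)=\sum_{r,d\geq0}(-1)^r[I_{r,d}]\,z^d\in A(G)[z].$$
\end{defn}

Recall that the mark at a subgroup $H$ is the ring homomorphism $A(G)\to\Z$ that counts $H$-fixed points. The marks embed $A(G)$ in a finite product of copies of $\Z$. We write $\sym^jS$ for the $G$-set of multisets of size $j$ in $S$.

\begin{lem}\label{lem:marks}
The mark of $Q_S(z)$ at $H$ is $\prod_O(z^{|O|}-1)$, where $O$ runs over the $H$-orbits in $S$. In $A(G)[[t]]$ we have
$$t^{|S|}Q_S(t^{-1})\cdot\sum_{j\geq0}[\sym^jS]\,t^j=1.$$
\end{lem}
\begin{proof}
The $H$-fixed chains are the chains in the Boolean lattice of $H$-stable subsets. The signed number of such chains that end at $J$ is the value of the M\"obius function on $[J,S]$. This is $(-1)^e$, where $e$ is the number of orbits in $S\setminus J$. Multiplying by $z^{|J|}$ and summing over $J$ gives the first claim. An $H$-fixed multiset is a sum of orbits, so the mark of $\sum_j[\sym^jS]t^j$ is $\prod_O(1-t^{|O|})^{-1}$. This gives the second claim.
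\end{proof}

\begin{defn}
A ring homomorphism $\phi:K(\var)^0(BG)\to R$ \emph{ignores linear actions} if $\phi[V]=\phi(\LL)^d\phi[I]$ for every $G$-equivariant vector bundle $V$ of rank $d$ on a finite $G$-set $I$.
\end{defn}

\begin{lem}\label{lem:torus}
If $\phi$ ignores linear actions, then $\phi[\Gm^S]=\phi(Q_S(\LL))$.
\end{lem}
\begin{proof}
Let $V_r$ be the disjoint union of the spaces $\A^{J_r}$ over all chains of length $r$, and let $U_r\subseteq V_r$ be the union of the tori $\Gm^{J_r}$. Stratify $V_r\setminus U_r$ by the number of non-zero coordinates. A point of it consists of a chain of length $r$, a proper subset $J\subsetneq J_r$, and a point of $\Gm^J$. The disjoint union of the strata is therefore equivariantly isomorphic to $U_{r+1}$, and $[V_r]=[U_r]+[U_{r+1}]$. Since $U_r$ is empty for $r>|S|$, we obtain
\begin{equation}\label{eq:incl_excl}
[\Gm^S]=[U_0]=\sum_r(-1)^r[V_r].
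\end{equation}
Finally, $V_r$ is the disjoint union over $d$ of vector bundles of rank $d$ on $I_{r,d}$.
\end{proof}

\begin{lem}\label{lem:linear}
A ring homomorphism $\phi:K(\var)^0(BG)\to R$ ignores linear actions in each of the following cases.
\begin{itemize}
\item[(a)] The element $\phi[P]$ is a unit for every $G$-variety $P$ whose underlying variety is a product of general linear groups.
\item[(b)] The group $G$ is an elementary abelian $p$-group, and $\phi[P]$ is a unit for every $G$-variety $P$ whose underlying class is a unit in $K_0(\var)[(\LL^p-\LL)^{-1}]$.
\end{itemize}
\end{lem}
\begin{proof}
For (a) we use the variety of frames $P=\prod_{i\in I}\textup{Isom}(\A^d,V_i)$, with its natural $G$-action. Give $\A^d$ the trivial action. Then
$$P\times I\times\A^d\to P\times V,\qquad(\beta,i,v)\mapsto(\beta,\beta_i(v))$$
is an equivariant isomorphism, and we cancel $\phi[P]$.

For (b) we may assume that $I=G/H$. Since $H$ is a direct factor of $G$, the fibre at the trivial coset extends to a representation $W$ of $G$, and $V\cong I\times W$. So we need to show that $\phi[W]=\phi(\LL)^{\dim W}$. Suppose $G$ acts on $W$ through the $k$-points of a smooth subgroup $P\subseteq\GL(W)$, and let $G$ act on $P$ by left translation. Then $(\beta,v)\mapsto(\beta,\beta v)$ identifies $P\times W_{\textup{triv}}$ with $P\times W$. It therefore suffices to find such a $P$ whose class is a unit after inverting $\LL^p-\LL$.

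If $k$ has characteristic $p$, we take for $P$ the group of unitriangular matrices in a suitable basis. Its class is a power of $\LL$.

Otherwise $W$ is semisimple, and by multiplicativity we may assume that it is irreducible. Then $W$ is a field $k'$, equal to $k$ or $k(\mu_p)$, on which $G$ acts by scalars. We take the Weil restriction $P=R_{k'/k}\Gm$. The order of $\Gamma=\textup{Gal}(k'/k)$ divides $p-1$. Twist the stratifications that prove (\ref{eq:incl_excl}), for the $\Gamma$-set $\Gamma$, by $k'/k$. Vector bundles on spectra of fields are trivial, so $[P]$ is the image of $Q_\Gamma(z)$ under the homomorphism $A(\Gamma)[z]\to K_0(\var)$ given by twisting and $z\mapsto\LL$. By Lemma \ref{lem:marks}, all marks of $Q_\Gamma(z)$ are units in $B=\Z[z,(z^{p-1}-1)^{-1}]$. The marks embed $A(\Gamma)\otimes B$ in a finite product of copies of $B$, and this ring extension is integral. Hence $Q_\Gamma(z)$ is a unit in $A(\Gamma)\otimes B$, as required.
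\end{proof}

\section{Weights in higher degrees}\label{sec:weights}
Following \cite{Kui}, let $\Span$ be the category of varieties in which a morphism $X\dashrightarrow Y$ is a proper map to $Y$ from an open subvariety of $X$. A covariant functor from $\Span$ to a stable $\infty$-category has the \emph{localisation property} if it sends $\emptyset$ to $0$, and $X\setminus U\dashrightarrow X\dashrightarrow U$ to a cofibre sequence for every open $U\subseteq X$.

Let $A$ be an $E_\infty$-ring, and let $F:\Span\to\perf(A)$ have the localisation property. A flag $X_0\subseteq\dots\subseteq X_r$ gives a diagram $(i\leq j)\mapsto X_j\setminus X_i$ in $\Span$, and $F$ sends it to an $r$-simplex in the Waldhausen construction of $\perf(A)$. By (K2) we obtain a loop map
$$F_*:\Omega^\infty K(\var)\to\Omega^\infty K(A);$$
compare \cite{CWZ} and \cite[Section 5]{CKMZ}. By construction we have $F_*[X]=[F(X)]$ for every $G$-variety $X$, and
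\begin{equation}\label{eq:functorial}
(F\oplus F')_*=F_*+F'_*,\qquad F_*([Y]\,y)=F(-\times Y)_*(y).
\end{equation}
The functor $F$ sends finite disjoint unions to sums. So if $F(\spec k)=A$, then $F(\underline N)=A^N$ with the permutation action. By Lemma \ref{lem:represent}, the composite of $F_*$ with $\widetilde\pi^0(Z)\to K(\var)^0(Z)$ is then induced by the unit of $K(A)$. If $F(\spec k)=0$, this composite is zero.

\begin{defn}\label{defn:system}
A \emph{weight system} over $A$ is a sequence of functors $W_i:\Span\to\perf(A)$ for $i\geq0$, each with the localisation property, such that
\begin{itemize}
\item[(a)] $W_0(\spec k)=A$, and $W_i(\spec k)=0$ for $i>0$,
\item[(b)] $W_i(-\times\PP^1)\simeq W_i\oplus W_{i-1}$, where $W_{-1}=0$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:w}
For a weight system over $A$ and any space $B$, the map
$$w=\sum_{i\geq0}(W_i)_*\,\LL^i:K(\var)^0(B)\to K(A)^0(B)[[\LL]]$$
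is $\Z[\LL]$-linear. If $Z$ is a test space and $\xi\in\widetilde\pi^0(Z)$ vanishes in $K(\stk)^0(Z)$, then $\xi$ vanishes in $K(A)^0(Z)$.
\end{lem}
\begin{proof}
Since $[\PP^1]=1+\LL$, condition (b) and (\ref{eq:functorial}) give $(W_i)_*(\LL y)=(W_{i-1})_*(y)$. This proves linearity. By (a), the series $w(\xi)$ is constant, and equal to the image of $\xi$ in $K(A)^0(Z)$. As $Z$ is finite, the hypothesis says that $[\GL_r]\xi=0$ for some $r$. Since $[\GL_r]$ is a monic polynomial in $\LL$, it follows that $w(\xi)=0$.
\end{proof}

We let $\GL_N(\Z)$ act on $\Gm^N$ in such a way that the character lattice is the standard representation. Then $\Sigma_N$ permutes the coordinates.

\begin{prop}\label{prop:rational}
Over any field $k$ there is a weight system over $\Q$ for which
$$w[\Gm^N]=\sum_{i=0}^N(-1)^i[\Lambda^i\Q^N]\,\LL^{N-i}\quad\text{in }K(\Q)^0(B\GL_N(\Z))[[\LL]].$$
\end{prop}
\begin{proof}
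By base change we may assume that $k$ is algebraically closed. Let $\mathcal D$ be the stable $\infty$-category of effective geometric motives with rational coefficients. The motive with compact support is a functor $M^c:\Span\to\mathcal D$ with the localisation property. It satisfies $M^c(X)\otimes M^c(Y)\simeq M^c(X\times Y)$ naturally, and $M^c(X)\simeq M(X)^\vee(d)[2d]$ for $X$ smooth of dimension $d$. These facts are in \cite[Section 4]{Voe} for characteristic zero, and in \cite[Chapter 5]{Kel} in general.

The category $\mathcal D$ has a bounded weight structure, and the homotopy category of its heart is the category of effective Chow motives \cite{Bon}. By \cite[Section 3]{Sos}, an additive functor from this heart to finite-dimensional vector spaces extends uniquely to an exact functor $\mathcal D\to\perf(\Q)$. The extension applies the functor termwise to the weight complex. Let $N_i$ be the extension of the functor of $i$-dimensional cycles modulo numerical equivalence. We have $N_i(M(1)[2])\simeq N_{i-1}(M)$ naturally on the heart, and hence on $\mathcal D$. Therefore the functors $W_i=N_i\circ M^c$ form a weight system.

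Let $T=\Gm^N$. The characters of $T$ are classes in $H^1(T,\Q(1))$, and their cup products define a map
$$M(T)\to\bigoplus_i(\Lambda^i\Q^N)^\vee\otimes\Q(i)[i].$$
This map is $\GL_N(\Z)$-equivariant in the homotopy category. It is an isomorphism by the case $N=1$ and the K\"unneth formula. By duality,
$$M^c(T)\simeq\bigoplus_i\Lambda^i\Q^N\otimes\Q(N-i)[2N-i].$$
So $W_{N-i}(T)$ has homology only in degree $i$, where it is the representation $\Lambda^i\Q^N$. An action on a complex with a single homology group is determined by the action on that group, and the formula follows.
\end{proof}

\section{Main result}\label{sec:main}
We first prove a more general form of the implication from (A) to (B).

\begin{thm}\label{thm:vanishing}
For every field $k$ and every test space $Z$, the group $C(Z)$ maps to zero in $K(\stk)^0(Z)$.
\end{thm}
\begin{proof}
Let $t$ act on $K(\stk)^0(Z)$ as $\LL^{-1}$, and let $M$ be the $\Z[t]$-submodule generated by the image of $C(Z)$. We claim that $M=tM$.

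Let $\xi\in C(Z)$, and choose $x:Z\to B\Sigma_N^+$ as in the second part of Lemma \ref{lem:represent}. Put $s_j=[\sym^j\underline N]\in A(\Sigma_N)$. The image of $s_j$ in $K(\Z)^0(B\Sigma_N)$ is the class of the lattice $\sym^j(\Z^N)$, which is restricted from $\GL_N(\Z)$. Therefore the class $\partial_xs_j\in\widetilde\pi^0(Z)$ lies in $C(Z)$.

Write $Q_{\underline N}(z)=\sum_{j=0}^Nq_jz^{N-j}$. By Lemma \ref{lem:marks} we have $q_0=1$ and $q_1=-[\underline N]$, and every $q_j$ is an integer polynomial in $s_1,\dots,s_j$. By (\ref{eq:leibniz}), the class $\partial_xq_j$ is an integer linear combination of the $\partial_xs_i$. So it also lies in $C(Z)$.

Now consider the ring homomorphism
$$\phi:K(\var)^0(B\Sigma_N)\xrightarrow{x^*}K(\var)^0(Z)\to K(\stk)^0(Z).$$
If the underlying variety of $P$ is a product of general linear groups, then $\phi[P]$ is the sum of a unit of $K_0(\stk)$ and an element of square zero. Hence it is a unit. By Lemma \ref{lem:linear}(a) and Lemma \ref{lem:torus}, we have $\phi[\Gm^N]=\phi(Q_{\underline N}(\LL))$. Taking reduced parts gives
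$$\partial_x[\Gm^N]=-\LL^{N-1}\xi+\sum_{j=2}^N\LL^{N-j}\,\partial_xq_j\quad\text{in }K(\stk)^0(Z).$$
The left-hand side is zero, because the action of $\Sigma_N$ on $\Gm^N$ extends to $\GL_N(\Z)$. Thus $\xi=\sum_{j\geq2}t^{j-1}\partial_xq_j$ lies in $tM$, which proves the claim.

The group $C(Z)$ is finite, say of order $c$. So $M$ is finitely generated and $cM=0$. By Nakayama's lemma, $M$ is also annihilated by $1+tg$ for some $g\in\Z[t]$. The ring $\Z[t]/(c,1+tg)$ is finite, because $1+tg$ is non-zero modulo every prime. The element $t$ is a unit in this ring, so $t^e=1$ in it for some $e\geq1$. Hence $(1-t^e)M=0$. But $1-\LL^{-e}$ is invertible in $K_0(\stk)$, so $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stems}]
Theorem \ref{thm:vanishing} for $Z=S^m$ shows that (A) implies (B). If (B) holds, then $\xi$ vanishes in $K_m(\Q)$ by Lemma \ref{lem:w} and Proposition \ref{prop:rational}. By a theorem of Soul\'e, the map $K_m(\Z)\to K_m(\Q)$ is injective \cite[Theorem V.6.8]{Wei}, so (A) holds.

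If (B) holds, then $\xi\in K_m(\var)$ is annihilated by a positive integer and by a monic polynomial in $\LL$. The module $\Z[\LL]\xi$ is then finite, which gives (C). It is clear that (C) implies (B).

For the last assertion, choose $N$ so large that $\pi_m(B\GL_N(\Z)^+)\to K_m(\Z)$ is an isomorphism \cite{Sus}. This isomorphism is $y\mapsto\partial_y[\Z^N]$. Define a homomorphism
$$\theta:K_m(\Z)\to K_m(\var),\qquad\theta(y)=\partial_y[\Gm^N],$$
and extend it $\Z[\LL]$-linearly. By Proposition \ref{prop:rational},
$$w\theta(y)=-y\,\LL^{N-1}+\sum_{i=2}^N(-1)^i\partial_y[\Lambda^i\Q^N]\,\LL^{N-i}\quad\text{in }K_m(\Q)[\LL].$$
So if a non-zero element of $K_m(\Z)[\LL]$ has leading coefficient $y$, then its image under $w\theta$ has leading coefficient $-y$, which is non-zero in $K_m(\Q)$. Therefore $\theta$ is injective.
\end{proof}

Theorem \ref{thm:height} will follow from a constraint on measures with values in Lubin--Tate theory. Let $E$ be a Lubin--Tate theory of height $n$ over an algebraically closed field of characteristic $p$. Then $E_0=\pi_0E$ is a local domain of characteristic zero with residue characteristic $p$. We use the following part of the character theory of Hopkins, Kuhn and Ravenel \cite[Theorems C and D]{HKR}. There is a ring $D\supseteq E_0$ such that every surjection from $\Z_p^n$ onto a finite group $G$ determines a homomorphism of $E_0$-algebras
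$$\chi_G:E^0(BG)\to D$$
that annihilates all transfers from proper subgroups. The class of $G/H$ is the transfer of $1$ from $H$, so the restriction of $\chi_G$ to $A(G)$ is the mark at $G$.

\begin{prop}\label{prop:LT}
Let $n\geq2$, let $\mu:K(\var)\to E$ be a map of $E_\infty$-rings, and put $u=\mu(\LL)$. If $u^p-u$ is a unit, then $p$ is odd and $u^{p+1}=1$.
\end{prop}
\begin{proof}
Note that $u$ and $u-1$ are units. A class in $E^0(BG)$ is a unit as soon as its value at the base point is, because $BG$ is connected. By Lemma \ref{lem:linear}(b), the homomorphism $\mu:K(\var)^0(BG)\to E^0(BG)$ therefore ignores linear actions for every elementary abelian $p$-group $G$.

\emph{Step 1: two $G$-sets with the same class in $K(\Z)^0(BG)$.} Let $G=(\Z/p)^2$. Let $X$ be the union of a free orbit and $p$ fixed points, and let $Y=\coprod_HG/H$, where $H$ runs over the $p+1$ subgroups of order $p$. After inverting $p$, both $\Z[X]$ and $\Z[Y]$ are the sum of $p+1$ trivial modules of rank one and of the augmentation ideals of the rings $\Z[1/p][G/H]$. So $\Z[X]$ is isomorphic to a sublattice of $\Z[Y]$ of $p$-power index. As $G$ is a $p$-group, the two are joined by a chain of $G$-lattices $M'\subset M$ for which $M/M'$ is the trivial module $\F_p$. For such a pair, the lattice $P=M\times_{\F_p}\Z$ fits into exact sequences
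$$0\to M'\to P\to\Z\to0,\qquad0\to\Z\to P\to M\to0.$$
Hence $[M]=[M']$, and so $[\Z[X]]=[\Z[Y]]$ in $K(\Z)^0(BG)$.

\emph{Step 2: an equation for $u$.} Sending a lattice $M$ to the torus $T_M$ with character lattice $M$ is a symmetric monoidal functor of groupoids, from direct sums to products. Since $u-1$ is a unit, composing with $\mu\iota$ gives an $E_\infty$-map to the space of units $\GL_1(E)$. This map factors through the group completion $\Omega^\infty K(\Z)$. So $\mu[T_M]\in E^0(BG)$ depends only on the class of $M$ in $K(\Z)^0(BG)$, and Step 1 gives $\mu[\Gm^X]=\mu[\Gm^Y]$. By Lemma \ref{lem:torus} this says that $Q_X(u)=Q_Y(u)$ in $E^0(BG)$.

Since $n\geq2$, the group $G$ is a quotient of $\Z_p^n$. Applying $\chi_G$ and Lemma \ref{lem:marks}, we find that $u$ is a root of
$$f(z)=(z^{p^2}-1)(z-1)^p-(z^p-1)^{p+1}.$$
The coefficient of $z^{p^2+p-1}$ is $-p$, so $f$ has only finitely many roots in $E_0$.

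\emph{Step 3: the elements $u_j=u^{p^j}$ are all roots of $f$.} The power operation $E_0\to E^0(B\Z/p)$ is multiplicative, and additive modulo transfers from the trivial subgroup. Its composite with $\chi_{\Z/p}$ is therefore a ring homomorphism $\psi:E_0\to D$. By (K1), the power operation sends $u$ to $\mu[\A^p]$, where $\Z/p$ permutes the coordinates cyclically. This action is linear, so $\psi(u)=u^p$. Consequently, for $g\in\Z[z]$, the equation $g(u)=0$ implies $g(u^p)=0$. By induction, $f(u_j)=0$ for all $j\geq0$.

\emph{Step 4: solving the equations.} The $u_j$ are units and take finitely many values, so $u$ is a root of unity. No $u_j$ equals $1$, because $u_j-1\equiv(u-1)^{p^j}$ modulo $p$. Embed $\Z[u]$ in $\CC$ and put $a_j=\log|u_j-1|$. The equation $f(u_j)=0$ gives
$$a_{j+2}-a_{j+1}=p\,(a_{j+1}-a_j).$$
The sequence $(a_j)$ is bounded, so $a_1=a_0$. Two points of the unit circle at the same distance from $1$ are equal or conjugate. Since $u^p\neq u$, we conclude that $u^{p+1}=1$.

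If $p=2$, then $u$ is a primitive cube root of unity and $(u+1)^3=-1$. This gives $f(u)=(u-1)^3(1-(u+1)^3)=2(u-1)^3\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Let $g(z)=z^{p^2}-z$ if $p$ is odd, and $g(z)=z^2-z$ if $p=2$. Suppose that $K(\var)[g(\LL)^{-1}]$ is not $T(n)$-acyclic for some $n\geq2$. By the chromatic Nullstellensatz \cite[Theorem D]{BSY}, every non-zero $T(n)$-local $E_\infty$-ring admits an $E_\infty$-map to a Lubin--Tate theory of height $n$ over an algebraically closed field. So there is a map $\mu:K(\var)\to E$ for which $g(u)$ is a unit. Since $z^p-z$ divides $g(z)$, Proposition \ref{prop:LT} shows that $p$ is odd and $u^{p+1}=1$. But then $g(u)=0$, a contradiction.

It follows that $K(\stk)$ is $T(n)$-acyclic for $n\geq2$. If it were $T(1)$-acyclic, then by Lemma \ref{lem:detect}, Lemma \ref{lem:w} and Proposition \ref{prop:rational} the same would hold for $K(\Q)$. This is false, since $K(\Q)$ has a ring map to topological complex K-theory.
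\end{proof}

\section{Applications}\label{sec:app}
We use Kuijper's descent principle \cite[Theorem 1.2]{Kui} in the following covariant form. Let $k$ have characteristic zero, let $\smcomp$ be the category of smooth and compact varieties, and let $\mathcal C$ be a complete and cocomplete stable $\infty$-category. Then restriction is an equivalence from the functors $\Span\to\mathcal C$ with the localisation property to the functors $\smcomp\to\mathcal C$ that send $\emptyset$ to $0$ and blowup squares to pushouts. If a functor has compact values on $\smcomp$, then so does its extension, by resolution of singularities and induction on the dimension.

\subsection{The cokernel of $J$ and the dimension filtration}
The next lemma shows that the classes which vanish in Theorem \ref{thm:stems} are non-zero before localisation.

\begin{lem}\label{lem:zero_one}
Let $k\subseteq\CC$, let $Z$ be a test space and let $\xi\in\widetilde\pi^0(Z)$. If $g\in\Z[z]$ satisfies $g(\LL)\xi=0$ in $K(\var)^0(Z)$, then $g(0)\xi=g(1)\xi=0$ in $\widetilde\pi^0(Z)$.
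\end{lem}
\begin{proof}
The functors $F_0(X)=\Sigma_+^\infty\pi_0(X(\CC))$ and $F_1(X)=\Sigma_+^\infty X(\CC)$ on $\smcomp$ send blowup squares to pushouts. So they extend to functors $\Span\to\perf(\Sph)$ with the localisation property. By uniqueness of extensions,
$$F_0(-\times\PP^1)\simeq F_0,\qquad F_1(-\times\PP^1)\simeq F_1\oplus\Sigma^2F_1.$$
Since $\Sigma^2$ acts as the identity on K-theory, (\ref{eq:functorial}) gives $(F_\epsilon)_*(\LL y)=\epsilon\,(F_\epsilon)_*(y)$ for $\epsilon=0,1$. Both functors send the point to $\Sph$, so $g(\epsilon)\xi$ vanishes in $K(\Sph)^0(Z)$. The unit $\Sph\to K(\Sph)$ has a retraction \cite{Wal}, and the lemma follows.
\end{proof}

The dimension filtration on $K_m(\var)[\LL^{-1}]$ has as its $d$-th step the subgroup generated by the classes $\LL^{-j}y$, where $y$ comes from the K-theory of varieties of dimension at most $j-d$. For $m=0$ this is the filtration used in motivic integration.

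\begin{cor}\label{cor:filtration}
For $k\subseteq\CC$ and $m\geq1$, the kernel of $\pi_m^s\to K_m(\Z)$ injects into the intersection of all steps of the dimension filtration on $K_m(\var)[\LL^{-1}]$.
\end{cor}
\begin{proof}
The map $\pi_m^s\to K_m(\var)[\LL^{-1}]$ is injective by Lemma \ref{lem:zero_one}. If $\xi$ vanishes in $K_m(\Z)$, then (C) in Theorem \ref{thm:stems} gives $\xi=\LL^{-j(b-a)}\xi$ for all $j\geq0$.
\end{proof}

At an odd prime, this kernel is a complement to the image of $J$, by results of Quillen \cite{Qui} and Mitchell \cite{Mit}. It contains for instance the classes $\beta_1\in\pi^s_{2p^2-2p-2}$. An example at the prime $2$ is $\nu^2\in\pi_6^s$. Indeed, $K_3(\Z)=\Z/48$ by \cite{LS}, so the image of $\nu$ is of the form $2\lambda$, and $4\lambda^2=0$ by graded commutativity.

\subsection{A splitting at heights at least two}
In characteristic zero, setting $\LL=0$ in $K_0(\var)$ gives the ring of stable birational types \cite{LL}, whereas motivic integration inverts $\LL$. At heights at least two, the locus where $\LL$ vanishes and the locus where it is invertible become disconnected.

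\begin{cor}\label{cor:split}
For any field $k$, any prime $p$ and $n\geq2$, there is an equivalence of $E_\infty$-rings
$$L_{T(n)}K(\var)\simeq L_{T(n)}\big(K(\var)[\LL^{-1}]\big)\times L_{T(n)}\big(K(\var)[(\LL^{p^2-1}-1)^{-1}]\big).$$
The class $\LL$ acts locally nilpotently on the $T(n)$-homology of the second factor. For $k\subseteq\CC$, both factors are non-zero.
\end{cor}
\begin{proof}
The elements $\LL$ and $\LL^{p^2-1}-1$ generate the unit ideal. So $K(\var)$ is the pullback of the two localisations over $K(\var)[(\LL^{p^2}-\LL)^{-1}]$, which is $T(n)$-acyclic by Theorem \ref{thm:height}. This proves the first two claims. If one of the factors were zero, then one of the non-zero classes $\zeta_j$ of Lemma \ref{lem:detect} would be annihilated by a power of $\LL$ or of $\LL^{p^2-1}-1$. For $k\subseteq\CC$ this contradicts Lemma \ref{lem:zero_one}.
\end{proof}

\subsection{Weights for generalised cohomology theories}
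Over $\CC$, the functors $X\mapsto H_{2i}(X(\CC);\Z)$, placed in degree zero, send blowup squares to pushouts in the derived category. The descent principle extends them to a weight system over $\Z$. Up to a shift, its terms are the even graded pieces of the integral weight filtration of \cite{GS} and \cite[Section 8.3]{Kui}, in homological form. One may ask for similar finite pieces for the stable homotopy type of a variety, or at least for its topological K-theory. There are none, even if we ask for no relation to topology beyond Definition \ref{defn:system}.

\begin{cor}
Let $k$ be any field. If an $E_\infty$-ring $A$ admits a weight system, then $A$ is $T(1)$-acyclic at every prime. In particular there is no weight system over $\Sph$, $MU$, $ku$ or $KU$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:height}, one of the classes $\zeta_j$ of Lemma \ref{lem:detect} for $n=2$ vanishes in $K(\stk)^0(Z_j)$. By Lemma \ref{lem:w} it vanishes in $K(A)^0(Z_j)$, so $K(A)$ is $T(2)$-acyclic. The redshift theorem of \cite{BSY} states that for an $E_\infty$-ring $A$, if $L_{T(n)}A\neq0$ then $L_{T(n+1)}K(A)\neq0$. Hence $A$ is $T(1)$-acyclic.
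\end{proof}

\begin{thebibliography}{CKMZ}

\bibitem[BL]{BL} E. Becerra and E. Lupercio, \emph{Additive torsion in the Grothendieck ring of varieties}, arXiv:2612.41640.

\bibitem[Bon]{Bon} M. V. Bondarko, \emph{$\mathbb Z[1/p]$-motivic resolution of singularities}, Compos. Math. 147 (2011).

\bibitem[BGN]{BGN} O. Braunling, M. Groechenig and A. Nanavaty, \emph{The standard realizations for the K-theory of varieties}, preprint, 2021.

\bibitem[BSY]{BSY} R. Burklund, T. M. Schlank and A. Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem[Cam]{Cam} J. A. Campbell, \emph{The K-theory spectrum of varieties}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[CKMZ]{CKMZ} J. Campbell, J. Kuijper, M. Merling and I. Zakharevich, \emph{Algebraic K-theory for squares categories}, arXiv:2310.02852.

\bibitem[CWZ]{CWZ} J. Campbell, J. Wolfson and I. Zakharevich, \emph{Derived $\ell$-adic zeta functions}, Adv. Math. 354 (2019).

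\bibitem[CS]{CS} P. Colmez and J.-P. Serre (eds.), \emph{Correspondance Grothendieck--Serre}, Documents Math\'ematiques 2, Soc. Math. France, 2001.

\bibitem[Eke]{Eke} T. Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, \emph{Descent, motives and K-theory}, J. Reine Angew. Math. 478 (1996).

\bibitem[HKR]{HKR} M. J. Hopkins, N. J. Kuhn and D. C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000).

\bibitem[HS]{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).

\bibitem[Kel]{Kel} S. Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque 391 (2017).

\bibitem[Kui]{Kui} J. Kuijper, \emph{A descent principle for compactly supported extensions of functors}, arXiv preprint, 2022.

\bibitem[LL]{LL} M. Larsen and V. A. Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. 3 (2003).

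\bibitem[LS]{LS} R. Lee and R. H. Szczarba, \emph{The group $K_3(\mathbb Z)$ is cyclic of order forty-eight}, Ann. of Math. 104 (1976).

\bibitem[Mit]{Mit} S. A. Mitchell, \emph{The Morava K-theory of algebraic K-theory spectra}, K-Theory 3 (1990).

\bibitem[Qui]{Qui} D. Quillen, \emph{Letter from Quillen to Milnor on $\textup{Im}(\pi_iO\to\pi_i^s\to K_i\mathbb Z)$}, Lecture Notes in Math. 551, Springer, 1976.

\bibitem[R\"ok]{Rok} K. R\"okaeus, \emph{The class of a torus in the Grothendieck ring of varieties}, Amer. J. Math. 133 (2011).

\bibitem[Sos]{Sos} V. Sosnilo, \emph{Theorem of the heart in negative K-theory for weight structures}, Doc. Math. 24 (2019).

\bibitem[Sus]{Sus} A. A. Suslin, \emph{Stability in algebraic K-theory}, Lecture Notes in Math. 966, Springer, 1982.

\bibitem[Voe]{Voe} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.

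\bibitem[Wal]{Wal} F. Waldhausen, \emph{Algebraic K-theory of topological spaces II}, Lecture Notes in Math. 763, Springer, 1979.

\bibitem[Wei]{Wei} C. A. Weibel, \emph{The K-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\bibitem[Zak1]{Zak} I. Zakharevich, \emph{The K-theory of assemblers}, Adv. Math. 304 (2017).

\bibitem[Zak2]{Zak2} I. Zakharevich, \emph{Point counting to detect non-permutative elements of $K_1(\textup{Var})$}, preprint.

\end{thebibliography}

\end{document}
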